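# The structure of partitions of the integers into Beatty sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graham showed in 1973 that every partition of the integers into Beatty sequences, not all of rational density, is built from two exact covering systems. We prove the rational counterpart: the same holds for every partition into $N$ Beatty sequences whose period exceeds $20\cdot2^N$. The threshold cannot be lowered below $2^N-1$. This proves the short-period conjecture of Brauner, Crama, Delaporte, Jost and Libralesso for density vectors, up to an absolute constant. In particular, only finitely many sporadic density vectors exist for each $N$. We also prove a sharp one-sided inequality for sums of dilated floor functions. It gives the conjectured bound $d/2$ for the covering radius of a lattice $d$-polytope with an interior lattice point.

## 1. Introduction

A *Beatty set* of density $\alpha\in(0,1]$ is a set $\{\lfloor \tau+k/\alpha\rfloor:k\in\mathbb Z\}$ with $\tau$ real. A *Beatty partition* is a partition of $\mathbb Z$ into $N\ge2$ Beatty sets $S_1,\dots,S_N$, of densities $\alpha_1,\dots,\alpha_N$. If the densities are rational, their least common denominator $q$ is the *period*. Rational Beatty partitions correspond to identities between dilated floor functions,
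$$\sum_{j=1}^N\lfloor\alpha_jn+\beta_j\rfloor=n\qquad(n\in\mathbb Z),$$
and also to periodic balanced words on $N$ letters.

Lagarias and Richman [LR] classified the pairs of dilated floor functions with nonnegative commutator, a problem closely tied to the disjointness of two Beatty sequences. Their solution set consists of curves and sporadic rational points. We establish a picture of this kind for Beatty partitions with any number of parts.

Say that a Beatty partition *splits* if $\{1,\dots,N\}$ is the disjoint union of nonempty sets $A$ and $B$ with the following property. When $\bigcup_{j\in A}S_j$ is listed in increasing order, each $S_j$ with $j\in A$ occupies a residue class of indices, and likewise for $B$. In that case, for some $0<\gamma<1$,
$$\alpha_j=\gamma/d_j\quad(j\in A),\qquad \alpha_j=(1-\gamma)/d_j\quad(j\in B),\tag{1}$$
where $(d_j)_{j\in A}$ and $(d_j)_{j\in B}$ are the moduli of two exact covers of $\mathbb Z$ by residue classes. Conversely, every vector (1) occurs: subdivide two complementary Beatty sets. The density vector of a Beatty partition is *sporadic* if it is not of the form (1).

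**Previous results.**

* Graham [G] proved that sporadic vectors are rational. Hubert [H] proved the analogue for aperiodic balanced words.
* Fraenkel [F] found partitions with densities $(1,2,\dots,2^{N-1})/(2^N-1)$. These vectors are sporadic for $N\ge3$, because a nontrivial exact cover repeats a modulus.
* Tan and Zhang [TZ] recently proved Fraenkel's conjecture that, for $N\ge3$, these are the only density vectors with distinct entries. Their theorem does not restrict partitions with a repeated density.
* Brauner, Crama, Delaporte, Jost and Libralesso [B+] determined the sporadic vectors for $N=4$ and gave tentative lists for $N\le6$. Their short-period conjecture predicts that every sporadic vector has $q\le2^N-1$.

To my knowledge, no bound on $q$ in terms of $N$ was known for general $N$. Even the finiteness of the set of sporadic vectors was conjectural.

**Theorem 1.** *Every rational Beatty partition with $N$ parts and period $q>20\cdot2^N$ splits. The splitting can be chosen so that the numbers of elements of $\bigcup_{j\in A}S_j$ in any two blocks of equally many consecutive integers differ by at most $2$.*

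**Corollary 2.** *For each $N\ge3$, the density vectors of Beatty partitions with $N$ parts form finitely many line segments (1), together with finitely many sporadic rational points. The largest period $D(N)$ of a sporadic vector satisfies*
$$2^N-1\le D(N)\le20\cdot2^N.$$

The corollary follows from Theorem 1, the results of Graham and Fraenkel, and the finiteness of the number of solutions of $\sum1/d_j=1$ with a given number of terms. I do not obtain the conjectured exact value $D(N)=2^N-1$.

The bound $2$ in Theorem 1 cannot be replaced by $1$. The periodic word with period $(ab)^k\,c\,(ab)^{k-1}d$, where $k\ge3$, is balanced, and its only splitting is $\{a,b\},\{c,d\}$. Its factors $(ab)^k$ and $c(ab)^{k-1}d$ contain $0$ and $2$ letters from $\{c,d\}$. So the conjecture must be read as a statement about density vectors: the two-letter word underlying a splitting need not itself be balanced.

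The second result is logically independent of the first. It comes from an inequality for sums of dilated floor functions in which exact covers give equality. The *covering radius* $\mu(P)$ of a convex body $P\subset\mathbb R^d$ is the least $\mu$ with $\mu P+\mathbb Z^d=\mathbb R^d$. Write $\operatorname{Vol}$ for lattice-normalized volume.

**Theorem 3.**

*(a) Let $\Delta=\operatorname{conv}(v_0,\dots,v_d)$ be a simplex with $0$ in its interior and with rational vertex directions. Let $\pi_i$ be the projection along $v_i$. Then*
$$\mu(\Delta)\le\frac{\sum_i\operatorname{Vol}_{\pi_i(\mathbb Z^d)}(\pi_i\Delta)}{2\operatorname{Vol}(\Delta)}.$$

*(b) Every lattice $d$-polytope with an interior lattice point has covering radius at most $d/2$.*

Part (a) is Conjecture C of Codenotti, Santos and Schymura [CSS], who proved it for $d=2$ and up to a factor $2$ in general. Part (b) is the inequality in their Conjecture A, which they proved for $d\le3$; see [K] for recent work. By [CSS, Theorem 1.2], part (b) also proves the conjecture of González Merino and Schymura [GS] that the $d$-th covering minimum of the standard terminal $n$-simplex is $d/2$ for $d\le n$. Section 4 shows that the equality cases proposed in Conjecture A are incomplete.

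**Method.** For Theorem 1, the classical parity pigeonhole argument from the geometry of numbers lets us set the points of the Beatty sequences in linear motion. At every integer time, each unit interval still contains exactly one point. We show that only two velocities can occur, and that this forces a splitting.

## 2. From a large period to a particle system

Fix a rational Beatty partition with $q>20\cdot2^N$. We call the indices $j$ *letters*. Write $S_j=\{\lfloor x\rfloor:x\in Z_j\}$, where $Z_j=\tau_j+\alpha_j^{-1}\mathbb Z$. After increasing each $\tau_j$ slightly, no $Z_j$ contains an integer.

Call the interval $(n-1,n)$ *cell $n$* and the integer $n$ *wall $n$*. Each cell contains exactly one point of the disjoint union of the $Z_j$, and so has a letter. For $n\in\mathbb Z$ put
$$c_j(n)=\lfloor\alpha_j(n-\tau_j)\rfloor,\qquad \varphi_j(n)=\tau_j+\frac{c_j(n)+1}{\alpha_j}-n .$$
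Thus $c_j$ counts the points of $Z_j$, and $\varphi_j(n)\in(0,1/\alpha_j)$ is the distance from $n$ to the next point of $Z_j$.

Call $n$ and $n'$ *equivalent* if $c_j(n)\equiv c_j(n')\pmod2$ for all $j$. In that case $n'-n=\sum_j(c_j(n')-c_j(n))$ is even. Averaging the inequalities that define the floors gives
$$c_j\Big(\frac{n+n'}2\Big)=\frac{c_j(n)+c_j(n')}2,\qquad \varphi_j\Big(\frac{n+n'}2\Big)=\frac{\varphi_j(n)+\varphi_j(n')}2.\tag{2}$$
Let $W(n)$ be the two-letter word in cells $n+1$ and $n+2$.

**Lemma 4.** *$W$ takes at most four values on each equivalence class.*

*Proof.* Suppose that $n,n'$ are equivalent and that $W(n),W(n')$ begin with different letters $a,b$. Some $\varphi_j$ is less than $1$ at the midpoint. By (2), it is less than $1$ at $n$ or at $n'$, so $j\in\{a,b\}$. If $j=a$, then $1<\varphi_a(n')<2$, so $W(n')=ba$. Similarly, if $j=b$, then $W(n)=ab$.

Fix a class, and suppose its words have $f$ different first letters. Say that a first letter $a$ *forces* $b$ if $ab$ is the only word of the class beginning with $a$. By the first paragraph, of any two first letters, one forces the other. A letter forces at most one letter, so at least $\binom f2$ first letters force something. Hence $f\le3$.

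Members $n$ of the class with the same first letter have equivalent successors $n+1$. By the bound just proved, they show at most three second letters. For $f=1,2,3$, the number of words is therefore at most $3$, $1+3$ and $3$ respectively. ∎

There are at most $2^N$ classes and $2q>40\cdot2^N$, so some class has at least $41$ members in $[0,2q)$. Eleven of them have the same word $W=ab$, where possibly $a=b$. Two of these have values $\varphi_a\in(0,1)$ differing by less than $1/10$. Translate the partition so that these two integers are $-t$ and $t$, with $0<t<q$. Put
$$m_j=\frac{c_j(t)-c_j(-t)}2\in\mathbb Z,\qquad \delta_j=\frac{m_j}{\alpha_j}-t .$$
Then $\sum m_j=t$, so $\sum\alpha_j\delta_j=0$. The $\delta_j$ are not all zero, since $q\nmid t$.

Regard each point $x\in Z_j$ as a *particle* with velocity $\delta_j$, at position $x+i\delta_j$ at time $i$. A *step* is a time interval $[i,i+1]$ with $i\in\mathbb Z$. For integers $i$ we have $Z_j+i\delta_j=Z_j-it$. This gives the first of four properties.

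* **(P)** At every integer time, each cell contains exactly one particle and no particle lies on a wall. The motion in any step is an integer translate of the motion in $[0,1]$, and it has spatial period $q$.

By (2), the particle at $\varphi_j(0)$ is at $\varphi_j(\pm t)\in(0,1/\alpha_j)$ at time $\pm1$. Together with $W(-t)=W(t)$ and $2\delta_a=\varphi_a(t)-\varphi_a(-t)$, this gives the other three.

* **(H1)** No particle meets wall $0$ during $[-1,1]$.
* **(H2)** The particles in cells $1$ and $2$ stay in their cells during $[-1,1]$.
* **(H3)** The velocity $\delta$ of the particle in cell $1$ satisfies $|\delta|<1/20$.

## 3. Proof of Theorem 1

The *length* of a particle's step is the number of walls it crosses. If its speed is $\beta$, then $n$ consecutive steps have total length $\lfloor n\beta\rfloor$ or $\lceil n\beta\rceil$. In particular, the lengths of any two of its steps differ by at most $1$.

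**Lemma 5.** *For each integer $z$, at most one velocity lies in $[z,z+1]$.*

*Proof.* Suppose two particles have different velocities in this interval. Each changes its cell number by $z$ or $z+1$ per step. So the difference of their cell numbers changes by at most $1$ per step. It tends to opposite infinities as $i\to\pm\infty$, and therefore vanishes at some integer time. This contradicts (P). ∎

We have $\delta\ne0$. Otherwise, by Lemma 5, every moving particle would have speed greater than $1$. Take the leftmost moving particle to the right of $0$ at time $0$. By (H1), at time $1$ or $-1$ it would lie in a smaller positive cell, and that cell holds a stationary particle.

Reversing time if necessary, assume $0<\delta<1/20$. We first prove, in two cases, that exactly two velocities occur.

### 3.1. Case I: some velocity $-\beta$ lies in $[-1/3,0)$

Call the particles of velocity $\delta$ or $-\beta$ *slow*, and all others *fast*. By Lemma 5, fast particles have speed greater than $1$, so they change cell at every step. We show that there are none. The argument uses only (P), (H1), (H2) and $\delta,\beta\le1/3$, so it is invariant under time reversal.

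> $(*)$ Two slow particles moving in the same direction never cross adjacent walls in the same step or in consecutive steps.

By time reversal, it suffices to show that any two particles of velocity $\delta$ are more than $1+2\delta$ apart. When two slow particles pass each other, they exchange adjacent cells and so cross the same wall in that step. Fix a particle of velocity $-\beta$. It passes the right one of our two particles at some wall $n$ in a step $[i,i+1]$. It passes the left one at a wall $n'\le n-1$ in a later step $[i',i'+1]$. Since $\beta\le1/3$, we have $i'\ge i+3$. At time $i'$ the right particle is beyond $n+2\delta$, and the left one has not reached $n-1$. This proves $(*)$.

Suppose fast particles exist. Let $m$ be the least positive cell containing a fast particle at one of the times $-1,0,1$. By (H2), $m\ge3$. The time cannot be $0$, since the particle would then visit a smaller positive cell. After reversing time if necessary, a fast particle $L$ is in cell $m$ at time $1$. It crosses wall $m$ leftwards in the step $[0,1]$.

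By (P) and (H1), every wall is crossed equally often in the two directions in this step. So some particle $R$ crosses wall $m$ rightwards. It starts in one of the cells $1,\dots,m$, so it is slow. It is therefore in cell $m$ at time $0$, and also at time $-1$, because its speed is at most $1/3$.

Suppose $L$ also crosses wall $m+1$ in this step. Then some particle crosses that wall rightwards. The slow particles in cells $1,\dots,m$ cannot do so, so it starts in cell $m+1$. By $(*)$ it is fast. At time $-1$ it is then in a cell at most $m$, hence in cell $m$, which is occupied by $R$. This is impossible.

So this step of $L$ has length $1$, and at time $2$ the particle $L$ is in a cell $n\in\{m-1,m-2\}$. Note that $n\ge1$. The occupant $T$ of cell $n$ at time $1$ is slow, and it must leave during $[1,2]$.

* **$T$ moves right.** Then a slow particle crosses wall $m-1$ rightwards during $[1,2]$. If $n=m-1$, it is $T$ itself. If $n=m-2$, it is the occupant of cell $m-1$, which must make room for $T$ and cannot enter cell $n$. Together with $R$, this contradicts $(*)$.
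* **$T$ moves left.** If the occupant of cell $n-1$ at time $1$ is slow, it must also move left, contradicting $(*)$. Otherwise $n-1=0$. By (H1), the occupant of cell $0$ at time $0$ is slow. So it left that cell during $[0,1]$, necessarily through wall $-1$. Since $T$ crosses wall $0$ during $[1,2]$, this again contradicts $(*)$.

Hence only the velocities $\delta$ and $-\beta$ occur.

### 3.2. Ranks, levels and marks

This subsection applies in both cases. Let $A$ be the set of letters of velocity $\delta$. List their particles in increasing order as $\rho_k+i\delta$, $k\in\mathbb Z$, with $\rho_1$ in cell $1$. Call all other particles *foreign*. Foreign particles exist because $\sum\alpha_j\delta_j=0$.

Suppose that at the integer time $i$ a foreign particle lies in cell $n$, between the $k$-th and the $(k+1)$-st $A$-particle. Define its *rank* to be $r=n-k$ and its *level* to be $\lambda=r-i\delta$. At each integer time, the ranks number the foreign particles consecutively from left to right. At times $-1,0,1$, the particles of positive rank are those to the right of $0$. By (H1), they are the same particles at all three times.

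Call the numbers $w_k=\rho_k-k+1$ *marks*. The $k$-th $A$-particle is in cell $\lceil\rho_k+i\delta\rceil$, so the foreign particles to its right are those of rank at least $\lceil w_k+i\delta\rceil$. Since $w_k+i\delta\notin\mathbb Z$, no mark equals a level, and
$$\text{a foreign particle is to the right of the $k$-th $A$-particle}\iff\lambda>w_k.\tag{3}$$
Write $K(I)$ for the number of $k$ with $w_k$ in the interval $I$, and $K(x,y)=K((x,y))$. By (H2), the mark $u=w_1$ satisfies $\delta<u<1-\delta$.

If a step changes the rank of a particle by $z$, it changes the level by $z-\delta$. By (3), the cell number increases if $z\ge1$ and does not increase if $z\le0$. Moreover,
$$\text{length of the step}=|z|+\text{number of marks passed by the level}.\tag{4}$$
Call the step *smooth* if $z=0$. By Lemma 5, there are two kinds of foreign particle.

* A *right-mover* has velocity greater than $1$. All its steps have $z\ge1$, and so raise its level by at least $1-\delta$.
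* A *left-mover* has negative velocity. All its steps have $z\le0$, and so lower its level by at least $\delta$.

The level of a left-mover passes through any open interval of length $\delta$ within two consecutive steps. So for the speed $\beta$ of any left-mover and every real $x$,
$$K(x-\delta,x)\le\lceil2\beta\rceil.\tag{5}$$

Let $\ell_r$ denote the particle of rank $r$ at time $0$.

### 3.3. Case II: every left-mover has speed greater than $1/3$

For $\beta>1/3$ we have
$$\lfloor18\beta\rfloor\ge2\lceil2\beta\rceil+4.\tag{6}$$
This is clear if $\lceil2\beta\rceil=1$. If $\lceil2\beta\rceil=n\ge2$, the left side is at least $9(n-1)\ge2n+4$.

**Lemma 6.** *There is an open interval $I$ of length at most $1-\delta$ such that $K(I)\ge2K(x-\delta,x)+3$ for every real $x$.*

*Proof.* By (5) and (6), it suffices to find such an interval $I$ and a left-mover of speed $\beta$ with $K(I)\ge\lfloor18\beta\rfloor-1$.

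At times $\pm1$, the rank of $\ell_0$ is at most $0$ and the rank of $\ell_1$ is at least $1$. So both are left-movers, of speeds $\beta_0$ and $\beta_1$, say. The step $[-1,0]$ of $\ell_0$ is smooth, of length $\kappa_0=K(0,\delta)$. The step $[0,1]$ of $\ell_1$ is smooth, of length $\kappa_1=K(1-\delta,1)$.

Let $\lambda\in[\delta,1-\delta]$. A non-smooth step of $\ell_0$ ending at level $\lambda$ starts above level $1$. By (4), its length is at least $1+\kappa_1$, and at least $2+\kappa_1$ if $\lambda<u$. But all steps of $\ell_0$ have length at most $\kappa_0+1$. This proves:

(i) A step of $\ell_0$ ending at level $\lambda$ is smooth if $\kappa_0<\kappa_1$, or if $\kappa_0=\kappa_1$ and $\lambda<u$.

A non-smooth step of $\ell_1$ starting at level $\lambda$ ends below level $0$. The same argument gives:

(ii) A step of $\ell_1$ starting at level $\lambda$ is smooth if $\kappa_1<\kappa_0$, or if $\kappa_0=\kappa_1$ and $\lambda>u$.

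If $\kappa_0<\kappa_1$, follow $\ell_0$ backwards in time. By (i), it passes smoothly through the levels $18\delta,17\delta,\dots,0$. So $I=(0,18\delta)$ has $K(I)\ge\lfloor18\beta_0\rfloor$. If $\kappa_1<\kappa_0$, use (ii) and $I=(1-18\delta,1)$.

If $\kappa_0=\kappa_1$, put $M=\lfloor1/\delta\rfloor\ge20$ and $e=\lceil u/\delta\rceil\le M$. By (i), $\ell_0$ makes $e-1$ smooth steps from level $e\delta$ to level $\delta$. By (ii), $\ell_1$ makes $M-e$ smooth steps from level $1$ to level $1-(M-e)\delta\ge e\delta$. With $I=(\delta,1)$ and $\beta=\min(\beta_0,\beta_1)$, we obtain
$$K(I)\ge\lfloor(e-1)\beta\rfloor+\lfloor(M-e)\beta\rfloor\ge\lfloor18\beta\rfloor-1.\qquad∎$$

**Lemma 7.** *For every $r\ge1$, the particle $\ell_r$ has rank $r$ at times $-1$ and $1$.*

*Proof.* Let $r$ be the least counterexample. Then $\ell_r$ and $\ell_{r+1}$ have rank at least $r$ at times $\pm1$. So $\ell_r$ is a left-mover, its step $[0,1]$ is smooth, and its step $[-1,0]$ is not. The smooth step has length $\kappa=K(r-\delta,r)$, and the other has length at least $1+K(r,r+1)$. Therefore
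$$K(r,r+1)\le\kappa.\tag{7}$$
We show that the interval $I$ of Lemma 6 satisfies $K(I)\le2\kappa+2$, which is a contradiction.

*Suppose $\ell_{r+1}$ is a right-mover.* Then it has rank $r$ at time $-1$, and its step $[-1,0]$ has length $1+K(r+\delta,r+1)\le\kappa+1$. So each of its steps has length at most $\kappa+2$, and by (4) passes at most $\kappa+1$ marks. Its level passes through $I$ within two steps. Hence $K(I)\le2\kappa+2$.

*Suppose $\ell_{r+1}$ is a left-mover*, of speed $\beta$. Rank $r$ is taken by $\ell_r$ at time $1$, so the step $[0,1]$ of $\ell_{r+1}$ is smooth. Its length is at most $K(r,r+1)\le\kappa$.

If all its steps during $[0,18]$ were smooth, then (7) and (5) would give $\lfloor18\beta\rfloor\le\kappa\le\lceil2\beta\rceil$, contrary to (6). So its first non-smooth step after time $0$ starts at a level in $(r,r+1)$ and ends below $r-\delta$. That step has length at least $\kappa+1$.

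It follows that $\ell_{r+1}$ has steps of both lengths $\kappa$ and $\kappa+1$, and that $K(r,r+1)=\kappa$. Then $\ell_r$ also has steps of both these lengths. By Lemma 5, the two particles have the same velocity.

Their cell numbers differ by $1+K(r,r+1)=\kappa+1$ at time $0$, and hence by at most $\kappa+2$ at every integer time. By (3), at most $\kappa+1$ marks ever lie between their levels. The level of $\ell_{r+1}$ always exceeds that of $\ell_r$ by at least $1$. So $K(\lambda,\lambda+1)\le\kappa+1$ for every level $\lambda$ taken by $\ell_r$.

Let $\lambda$ be the last level of $\ell_r$ exceeding $\inf I$, and let $\lambda'$ be its next level. Then $I\subset(\lambda',\lambda+1)$, so
$$K(I)\le K(\lambda',\lambda)+K(\lambda,\lambda+1)\le2\kappa+2.\qquad∎$$

By Lemma 7, no two foreign particles to the right of $0$ pass each other during $[0,1]$. By (P), no two foreign particles ever pass each other. So they all have the same velocity.

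### 3.4. Two velocities force a splitting

In both cases, the letters outside $A$ form a set $B$ with a single velocity $-\beta$. Put $\gamma=\sum_{j\in A}\alpha_j$. From $\sum\alpha_j\delta_j=0$ we get $\beta>0$ and $\gamma=\beta/(\beta+\delta)$.

The foreign particles keep their order, and the same ones have positive rank at times $0$ and $1$. So the step $[0,1]$ preserves all ranks. By (P), so does every step.

Let $\sigma_r$ be the position of $\ell_r$ at time $0$. By (3), for all integers $r,k,i$,
$$r-i\delta>w_k\iff\sigma_r-i\beta>\rho_k+i\delta.$$
Thus the same integers $i$ lie below $(r-w_k)/\delta$ and below $(\sigma_r-\rho_k)/(\beta+\delta)$. These two numbers therefore differ by less than $1$. Multiplying by $\delta$ gives
$$\big|(\gamma\rho_k-k)+((1-\gamma)\sigma_r-r)+1\big|<\delta\qquad(r,k\in\mathbb Z).\tag{8}$$

Fixing $r$, we obtain $\gamma\rho_k=k+C+\varepsilon_k$ with $C$ constant and $|\varepsilon_k|<\delta$. If $\rho_{k_1},\rho_{k_2},\rho_{k_3}$ are consecutive points of one progression $Z_j$, then $|k_1-2k_2+k_3|<4\delta<1$. So the indices $k$ with $\rho_k\in Z_j$ form a residue class. Fixing $k$ in (8) gives the same conclusion for $B$. The partition therefore splits.

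Finally, the number of $\rho_k$ in an interval of length $n$ differs from $\gamma n$ by at most $1+2\delta$. Since $2+4\delta<3$, two such counts differ by at most $2$. This proves Theorem 1. ∎

## 4. A one-sided inequality and the covering radius

Write $\{x\}=x-\lfloor x\rfloor$.

**Lemma 8.** *Let $p_0,\dots,p_d$ be positive integers, let $a_0,\dots,a_d>0$, and let $b_0,\dots,b_d$ be real. Put $Q=\sum p_ia_i$ and $\lambda_i=p_ia_i/Q$. Then the function $F(s)=\sum a_i\{p_is+b_i\}$ satisfies*
$$\min_sF(s)\le\tfrac12\sum_ia_i(1-\lambda_i).$$

*Proof.* The function $F$ is right-continuous, has period $1$ and mean $\frac12\sum a_i$, and has slope $Q$ between its jumps. At a jump $s$ it drops from $y+h$ to $y\ge\min F$, where $h$ is the sum of the $a_i$ with $p_is+b_i\in\mathbb Z$. Over one period, $\sum h=Q$ and $\sum h^2\ge\sum p_ia_i^2$. Since $F^2$ is periodic,
$$Q\sum a_i=\int_0^12QF(s)\,ds=\sum\big((y+h)^2-y^2\big)\ge2Q\min F+\sum p_ia_i^2.$$
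Divide by $2Q$. ∎

*Proof of Theorem 3.* (a) Let $u_i=a_iv_i$, with $a_i>0$, be the primitive lattice vector in the direction of $v_i$. Choose positive integers $p_i$ with $\sum p_iu_i=0$. The $\lambda_i$ are then the barycentric coordinates of $0$ in $\Delta$.

For every $s$, an arbitrary point $\sum b_iu_i$ of $\mathbb R^d$ is congruent modulo $\mathbb Z^d$ to
$$\sum\{p_is+b_i\}\,u_i\in F(s)\Delta.$$
Since $0\in\Delta$, Lemma 8 gives
$$\mu(\Delta)\le\tfrac12\sum a_i(1-\lambda_i).\tag{9}$$

The chord $\Delta\cap\mathbb Rv_i$ runs from $v_i$ to the point $-\lambda_iv_i/(1-\lambda_i)$ of the opposite facet. Its lattice length is therefore $1/(a_i(1-\lambda_i))$. By the volume formula for a pyramid, $\operatorname{Vol}(\Delta)$ is this length times $\operatorname{Vol}_{\pi_i(\mathbb Z^d)}(\pi_i\Delta)$. So (9) is the asserted bound.

(b) For a lattice simplex we have $a_i\le1$, and (9) is at most $d/2$. The general case follows by the reduction in [CSS]. Take the interior lattice point of $P$ to be $0$. By Carathéodory's theorem, it lies in the relative interior of a lattice simplex $\Delta\subset P$ of some dimension $e\ge1$. If $e=d$, then $\mu(P)\le\mu(\Delta)\le d/2$.

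If $e<d$, let $\pi$ be the projection along the span of $\Delta$. Then $\pi P$ is a lattice polytope of dimension $d-e$ with an interior lattice point. With respect to the induced lattices, $\mu(P)\le\mu(\Delta)+\mu(\pi P)$ by [CSS, Lemma 2.1]. Induction gives $\mu(P)\le e/2+(d-e)/2$. ∎

**The equality case.** Conjecture A of [CSS] also predicts that equality in (b) holds only for polytopes built by direct sums and lattice translations from the standard terminal simplices $\operatorname{conv}(e_1,\dots,e_l,-\sum e_i)$. This fails in dimension $22$.

The classes $0\bmod6$, $1\bmod10$ and $2\bmod15$ are disjoint. Together with the remaining twenty classes modulo $30$, they form an exact cover. Let $p=(5,3,2,1,\dots,1)\in\mathbb Z^{23}$. Let $\Delta$ be the simplex spanned by the images of the unit vectors in $\mathbb R^{23}/\mathbb Rp$, with the lattice $\mathbb Z^{23}/\mathbb Zp$. It has $0$ in its interior.

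Take all $a_i=1$, and choose the $b_i$ so that the jump sets of the summands of $F$ are these residue classes divided by $30$. Then $F$ has slope $30$ and mean $23/2$, and it drops by $1$ at every multiple of $1/30$. So $\min F=11$. If a lattice translate of $\mu\Delta$ contains the image of $b$, then some $x\in b+sp+\mathbb Z^{23}$ has $x\ge0$ and $\sum x_i=\mu$. This gives $\mu\ge F(s)\ge11$. Hence $\mu(\Delta)=22/2$.

Every simplex on the conjectured list has a face of positive dimension whose barycentre is a lattice point. This is true of the terminal simplices. If a direct sum $P_1\oplus P_2$ is a simplex, counting vertices shows that $0$ is a vertex of one summand. The other summand is then a face, and induction applies.

Our simplex has no such face. A face with vertex set $J$, $|J|\ge2$, would require $\mathbf 1_J/|J|+sp\in\mathbb Z^{23}$ for some real $s$. Then $s\notin\mathbb Z$, so $J$ contains all twenty indices with $p_i=1$, and $s\equiv-1/|J|\pmod1$. The coordinate with $p_i=2$ is then congruent to $-1/|J|$ or $-2/|J|$, and is not an integer.
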